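# One Wick formula for the Konno–Smirnov vertex operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every product of Konno–Smirnov vertex operators, of both types and in any order, factors as a scalar times two elliptic stable envelopes times a kernel that does not depend on the order. The proof uses one Wick formula and Serre duality for a Laurent polynomial. The shuffle formula, the vertex functions, the exchange relations, the relation $RLL=LLR^*$ and the intertwining relations are then read off.

## 1. Introduction

**Known results.** Konno and Smirnov [KS] built vertex operators $\Phi$ (type I) and $\Psi^*$ (type II dual) of $U_{t_1,t_2,p}(\mathfrak{gl}_{1,tor})$ by integrating currents against elliptic stable envelopes. Their main result has three parts.

1. Products of these operators give the shuffle product of stable envelopes and the K-theoretic vertex functions of the instanton moduli space $\mathcal M(n,r)$.
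2. The operators are exchanged by the instanton $R$-matrices.
3. The operator $L=g\Psi^*\Phi$ satisfies $RLL=LLR^*$, and $\Phi,\Psi^*$ satisfy the intertwining relations with it.

The only proof I know is the original one, which is extended to $\mathfrak{gl}_N$ in [KS2]. It moves the currents past each other, using a separate shuffle lemma and a five-step rearrangement for each type. It then proves three exchange relations and chains them to get $RLL=LLR^*$. Two further chains, each of which cancels an auxiliary vertex operator, give the intertwining relations. It also assumes that $R$ is invariant under a shift of the dynamical parameter.

**What is new.** Theorem 1 is a closed formula for an arbitrary mixed product. We treat a vertex operator together with all its currents as a single exponential. The contraction of two such exponentials is governed by a character $N_{ij}$, and the identity $N_{ij}=\hbar\bar N_{ji}$ shows how it depends on their order. Each relation then compares two orderings in one formula. No operator is cancelled, no limit in the spectral parameters is taken, and the invariance assumption is not needed.

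**Credit.** The character $N_{ij}$ is the Ext character of [CO]. That contractions produce such characters is familiar from [AFS, KN]. For intertwiners without integrals, its reflection symmetry gives diagonal $R$-matrices [A+, CK]. The recipe $L=\Psi^*\Phi$ goes back to Miki [M].

We take only definitions from [KS]. Section 6 compares our statements with the printed ones.

## 2. Definitions

### 2.1 Characters

Fix generic $t_1,t_2,p$ and put
$$\hbar=t_1t_2,\qquad p^*=p/\hbar,\qquad M=(1-t_1)(1-t_2),$$
with $|t_1|,|t_2|,|p^*|<1$. Fix square roots of all variables.

A *character* is a finite sum $A=\sum m_ww$ of monomials with integer coefficients. Write
$$A^{[k]}=\sum m_ww^k,\qquad \bar A=A^{[-1]},\qquad \operatorname{rk}A=\sum m_w,\qquad \det A=\prod w^{m_w}.$$
For example, $\bar M=M/\hbar$. Extend the following functions multiplicatively to characters:
$$\wedge[w]=1-w,\qquad (w;q)=\prod_{k\ge0}(1-q^kw),\qquad \Theta_q[w]=-w^{-1/2}(w;q)(q/w;q).$$
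Thus $\wedge[A]=\exp(-\sum_{k>0}A^{[k]}/k)$. Inside $\wedge$, the denominators $M$, $1-p$, $1-p^*$ are expanded as geometric series, so $(A;q)=\wedge[A/(1-q)]$. Checking on one monomial gives
$$\begin{aligned}
\wedge[A]&=(-1)^{\operatorname{rk}A}\det A\cdot\wedge[\bar A],\\
\Theta_q[A]&=(-1)^{\operatorname{rk}A}(\det A)^{-1/2}(A+q\bar A;q)=(\det A)^{1/2}(\bar A+qA;q).
\end{aligned}\tag{1}$$

A *block* $i$ consists of a spectral parameter $u_i$ and $n_i$ variables $x_a$, whose sum is $V_i$. Put
$$N_{ij}=V_j/u_i+\hbar u_j\bar V_i-M\bar V_iV_j,\qquad \ell_{ij}=\det(u_j\bar V_i)^{1/2}.$$
When $i=j$ we omit the terms $x_a/x_a$ of $\bar V_iV_i$. By inspection,
$$N_{ij}=\hbar\bar N_{ji},\qquad \operatorname{rk}N_{ij}=n_i+n_j,\qquad \det N_{ij}=\hbar^{n_i}\ell_{ij}^2/\ell_{ji}^2.\tag{2}$$
For $r$ blocks with variables $x_1,\dots,x_n$ in all, put
$$G=(t_1-1)\sum_{a\ne b}\frac{x_a}{x_b},\qquad H=G+\sum_{a,i}\frac{x_a}{u_i},\qquad\text{so that}\quad \sum_{i,j}N_{ij}=H+\hbar\bar H.$$

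### 2.2 Stable envelopes

Let $S_\lambda(x;u,z)$ be Smirnov's formula [S] for the elliptic stable envelope of the fixed point $\lambda$ of $\mathrm{Hilb}^{|\lambda|}(\mathbb C^2)$, with nome $p$. It is a symmetric function of the $x_a/u$. As in [KS], we multiply it by a fixed sign depending only on $\lambda$. For $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_r)$ the shuffle product is
$$S_{\boldsymbol\lambda}(x;\mathbf u,z)=\sum\ \prod_{i<j}(-1)^{n_j}\Theta_p[N_{ji}]\ \prod_iS_{\lambda_i}(V_i;u_i,\hbar^{i-r}z).\tag{3}$$
The sum is over all distributions of $x_1,\dots,x_n$ into blocks of sizes $n_i=|\lambda_i|$.

We cite three geometric facts. All are also inputs of [KS], and none involves vertex operators.

* **(G1)** [B, D]. Without the signs, (3) is the elliptic stable envelope of $\boldsymbol\lambda$ in $\mathcal M(n,r)$. Its chamber is given by the order of the $u_i$, refined by the chamber of the Hilbert scheme. In particular, its restrictions to the torus fixed points $\xi$ form an invertible triangular matrix. The diagonal entry at $\xi$ is $\Theta_p$ of the repelling half of the tangent space $T_\xi$.
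* **(G2)** [S, §3.7]. For $r=1$, the shift $x_a\mapsto px_a$ multiplies $S_\lambda/\Theta_p[H]$ by $1/z$. This is what it means to have polarization $H$ and Kähler parameter $z$.
* **(G3)** [AO, Prop. 3.4]. Let $\mathsf S,\mathsf S^\vee$ be restriction matrices normalized as in (G1), with rows indexed by envelopes. Suppose they have opposite chambers, opposite polarizations $H$ and $\hbar\bar H$, and inverse Kähler parameters. Then $\mathsf S\,\mathsf T^{-1}\,{}^t\mathsf S^\vee=1$, where $\mathsf T=\operatorname{diag}\Theta_p[T_\xi]$.

Let $S'$ be defined like $S$, with the same signs, from either of the two chambers of the Hilbert scheme. Put $S^*=S'|_{p\to p^*}$.

For $r=2$ and each $n$, let $\mathsf S_{12}$ and $\mathsf S_{21}$ be the matrices whose row $(\lambda_1,\lambda_2)$ lists the restrictions of $S_{(\lambda_1,\lambda_2)}(x;u_1,u_2,z)$ and $S_{(\lambda_2,\lambda_1)}(x;u_2,u_1,z)$, respectively. The $R$-matrices are the transition matrices
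$$\bar R(z)=\mathsf S_{21}(z)\mathsf S_{12}(z)^{-1},\qquad \bar R^*(1/z)={}^t\big(\mathsf S^*_{21}(z)\mathsf S^*_{12}(z)^{-1}\big).\tag{4}$$
They depend on $u_1,u_2$ only through $u_1/u_2$.

### 2.3 Vertex operators

The level $(1,N)$ Fock modules [KO, KS] carry oscillators with
$$[\alpha_k,\alpha_l]=-\frac{\kappa_k}{k}(1-\hbar^{-k})\frac{1-p^k}{1-p^{*k}}\,\delta_{k+l,0},\qquad \kappa_k=-(1-\hbar^{-k})M^{[k]}.$$
Put $\beta_k=\hbar^{k/2}(1-p^{*k})/(1-p^k)$. Then $\kappa_{-k}=-\kappa_k$ and $\beta_{-k}=\beta_k$. Define
$$E_{\rm I}[A]={:}\exp\Big(-\sum_{k\ne0}\frac{\hbar^{k/2}\beta_k}{\kappa_k}A^{[k]}\alpha_{-k}\Big){:}\,,\qquad E_{\rm II}[A]={:}\exp\Big(\sum_{k\ne0}\frac{\hbar^{k/2}}{\kappa_k}A^{[k]}\alpha_{-k}\Big){:}\,.$$

The only nonzero commutators of the zero modes are $[h,\alpha]=[c,\Lambda_0]=[P,Q]=1$. Normal ordering puts $h$ and $c$ on the right. The dynamical parameters are $z=\hbar^{P-c}$ and $z^*=\hbar^P$. With $C(u)=(-u)^{-\alpha}e^{\Lambda_0}$ and $D(x)=e^{-h}(\hbar^{1/2}/x)^c$, set
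$$\begin{aligned}
\Phi_\emptyset(u)&=C(u)E_{\rm I}[u],& x^-(x)&=D(x)E_{\rm I}[-\bar Mx],\\
\Psi^*_\emptyset(u)&=e^{-Q}C(u)^{-1}E_{\rm II}[u],& x^+(x)&=D(x)^{-1}E_{\rm II}[-\bar Mx].
\end{aligned}\tag{5}$$
These are the operators of [KS], because $\bar M^{[k]}/\kappa_k=1/(1-\hbar^k)$. They commute with $z$ and $z^*$, except that
$$z\,\Phi_\emptyset=\Phi_\emptyset\,z/\hbar,\qquad z^*\Psi^*_\emptyset=\Psi^*_\emptyset\,z^*/\hbar.\tag{6}$$

The vertex operators of [KS, §4.2] have the following integrands, where $n=|\lambda|$ and $r=1$:
$$\begin{aligned}
\Phi_\lambda(u)&={:}\prod_ax^-(x_a){:}\ \Phi_\emptyset(u)\cdot t_1^{-\binom n2}\frac{(p\bar G;p)}{(\hbar\bar G;p)}\cdot\frac{S_\lambda(x;u,z)}{\Theta_p[H]},\\
\Psi^*_\lambda(u)&=\frac{(-1)^nS^*_\lambda(x;u,1/z^*)}{\Theta_{p^*}[\hbar\bar H]}\cdot{:}\prod_ax^+(x_a){:}\ \Psi^*_\emptyset(u)\cdot t_1^{-\binom n2}\frac{(p\bar G;p^*)}{(\bar G;p^*)}.
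\end{aligned}\tag{7}$$
In their notation, the factors containing $\bar G$ are $\prod\langle x^\mp x^\mp\rangle^{sym}$, and the quotients containing $S,S^*$ are the hatted envelopes.

Products are formed as in [KS, §§4.3, 6]. One multiplies the integrands, continues analytically, and symmetrizes in the variables of each type. For us, symmetrizing means summing over distributions into blocks, which matches the measure $dx_1\cdots dx_n/n!$. One then takes a joint Jackson integral. We work with the integrands, and call such a product a *word* and its factors *letters*.

## 3. The results

For a pair of letters, define $\omega$ by their types:
$$\omega_{\rm I,I}=\frac{\hbar-p}{1-p},\qquad \omega_{\rm II,II}=\frac{1-p}{1-p^*},\qquad \omega_{\rm I,II}=\omega_{\rm II,I}=-\hbar^{1/2}.$$
For a word $W$, take the following product over its pairs of letters:
$$\langle W\rangle=\prod\wedge\Big[\frac{\omega}{M}\,\frac{u_{\rm right}}{u_{\rm left}}\Big].\tag{8}$$

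**Theorem 1 (factorization).** *Let $W$ be a word with type I letters $\Phi_{\lambda_1}(u_1),\dots,\Phi_{\lambda_r}(u_r)$, read from left to right, and type II letters $\Psi^*_{\nu_1}(v_1),\dots,\Psi^*_{\nu_s}(v_s)$, read from right to left. The two types may be interlaced in any way. Let $x$ and $y$ be the variables of the two types. Then*
$$W=\langle W\rangle\ S^*_{\boldsymbol\nu}(y;\mathbf v,1/z^*)\ \mathbb K(x,y)\ S_{\boldsymbol\lambda}(x;\mathbf u,z).\tag{9}$$
*The operator $\mathbb K$, given by (15), depends only on the unordered sets $x,\mathbf u,y,\mathbf v$.*

The cases $s=0$ and $r=0$ are the shuffle formulas of [KS].

Moving functions of $z,z^*$ to the right, a linear combination of words with the same $x,\mathbf u,y,\mathbf v$ becomes $\mathbb Kf$ with $f$ scalar. Regard fixed points $\xi,\eta$ as tuples of Chern roots. We write
$$\mathbb Kf\doteq\mathbb Kf'$$
if $f$ and $f'$ have the same restriction to every point $(p^d\xi,\,p^{*e}\eta)$, for all fixed points $\xi,\eta$ and all integer vectors $d,e$.

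These points include all those over which the Jackson integrals of [KS] are summed. So $\doteq$ gives equality of those integrals term by term, however the common kernel $\mathbb K$ is regularized at its poles.

Let $w=u_1/u_2$. The scalar factors of [KS], which are written there as ratios of Gamma functions, are
$$\mu(w)=\wedge\Big[\omega_{\rm I,I}\frac{w-w^{-1}}M\Big],\qquad \mu^*(w)=\wedge\Big[\omega_{\rm II,II}\frac{w^{-1}-w}M\Big],$$
$$\chi(w)=\wedge\Big[\hbar^{1/2}\frac{w-w^{-1}}M\Big],\qquad \rho_q(w)=\wedge\Big[\frac{\hbar-1}{1-q}\cdot\frac{w-qw^{-1}}M\Big].$$
Regard $\Phi$ as a column vector and $\Psi^*$ as a row vector. Put
$$L_{\lambda\nu}(u)=g\,\Psi^*_\nu(u)\Phi_\lambda(\hbar^{1/2}u),\qquad g=\wedge[\hbar/M].$$

Finally, write $(a)_k=(a;p)/(p^ka;p)$, $x_{ab}=x_a/x_b$ and $d_{ab}=d_a-d_b$, and put
$$\mathcal V(x;\zeta)=\sum_{d\in\mathbb N^n}\zeta^{|d|}\prod_{a,i}\frac{(\hbar x_a/u_i)_{d_a}}{(px_a/u_i)_{d_a}}\prod_{a\ne b}\frac{(px_{ab})_{d_{ab}}\,(t_2x_{ab})_{d_{ab}}}{(px_{ab}/t_1)_{d_{ab}}\,(\hbar x_{ab})_{d_{ab}}}.$$
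At the fixed-point weights this is the vertex function of $\mathcal M(n,r)$ [DS, §2].

**Theorem 2 (Konno–Smirnov).**

**(a) Vertex functions.** *Let $I(x)$ be the vacuum-to-vacuum matrix element of $\Phi_{\lambda_1}(u_1/\hbar)\cdots\Phi_{\lambda_r}(u_r/\hbar)$. Let $c,z,z^*$ denote the values on the incoming vacuum. Then, term by term and identically in $x$, the normalized Jackson integral is*
$$\sum_{d\in\mathbb N^n}p^{|d|}\,\frac{I(p^dx)}{I(x)}=\mathcal V\Big(x;\frac{p^{1-c}}{\hbar z}\Big).$$
*For $\Psi^*_{\lambda_r}(u_r)\cdots\Psi^*_{\lambda_1}(u_1)$, the corresponding $p^*$-integral is $\mathcal V$ with $(t_1,t_2,p)$ replaced by $(t_1^{-1},t_2^{-1},p^*)$, evaluated at $\zeta=(p^*)^{1+c}z^*/\hbar$.*

**(b) Exchange relations.** *With subscripts denoting tensor factors,*
$$\begin{aligned}
\Phi_2(u_2)\Phi_1(u_1)&\doteq\mu(w)\bar R(\hbar^2z)\,\Phi_1(u_1)\Phi_2(u_2),\\
\Psi^*_1(u_1)\Psi^*_2(u_2)&\doteq\Psi^*_2(u_2)\Psi^*_1(u_1)\,\mu^*(w)\bar R^*(\hbar^{-2}z^*),\\
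\Phi_1(u_1)\Psi^*_2(u_2)&=\chi(w)\,\Psi^*_2(u_2)\Phi_1(u_1).
\end{aligned}$$

**(c) $RLL$ and intertwining relations.** *With $R^+=\rho_p(w)\bar R(\hbar^2z)$ and $R^{+*}=\rho_{p^*}(w)\bar R^*(\hbar^{-2}z^*)$,*
$$\begin{aligned}
R^+L_1(u_1)L_2(u_2)&\doteq L_2(u_2)L_1(u_1)R^{+*},\\
\Phi_2(\hbar^{1/2}u_2)L_1(u_1)&\doteq R^+L_1(u_1)\Phi_2(\hbar^{1/2}u_2),\\
L_1(u_1)\Psi^*_2(u_2)&\doteq\Psi^*_2(u_2)L_1(u_1)R^{+*}.
\end{aligned}$$

**(d)** *If $S$ and $S'$ belong to opposite chambers, then $\bar R^*=\bar R|_{p\to p^*}$.*

## 4. Proof of Theorem 1

In this section every letter, of either type, is a block $i$ with data $u_i,V_i$.

**Step 1: the Wick formula.** For exponentials of either type,
$$E[A]\,E[B]=\wedge[\omega\bar AB/M]\ {:}E[A]E[B]{:}\,.\tag{10}$$
Indeed, for two factors of type II the logarithm of the contraction is
$$\sum_{k>0}\frac{[\alpha_k,\alpha_{-k}]}{\kappa_{-k}\kappa_k}(\bar AB)^{[k]}=-\sum_{k>0}\frac1k\,\frac{1-p^k}{1-p^{*k}}\,\frac{(\bar AB)^{[k]}}{M^{[k]}}.$$
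Each factor of type I multiplies the $k$-th term by $-\beta_k$, which gives the other values of $\omega$. For the zero modes,
$$D(x)C(u)=(-\hbar^{1/2}u/x)\,C(u)D(x).$$

Let $\mathbb E_i$ be the fully normal ordered product of the operators (5) that occur in letter $i$. Its oscillator part is the single exponential $E[U_i]$, where $U_i=u_i-\bar MV_i$. Expanding gives, for $i\neq j$,
$$\frac{\bar U_iU_j}{M}=\frac{u_j}{Mu_i}-\frac{N_{ij}}\hbar.$$
So if $i$ stands to the left of $j$, the contraction of $\mathbb E_i$ with $\mathbb E_j$ is their factor in (8) times
$$F_{ij}=\big((-\hbar^{1/2})^{n_i}\ell_{ij}^2\big)^{\pm1}\wedge[-\omega N_{ij}/\hbar].$$
The exponent is $+1$ for equal types and $-1$ for different types.

**Step 2: dependence on the order.** For letters of equal type put
$$K_{ij}=\frac{\hbar^{n_i/2}\ell_{ij}}{(N_{ij};p)}\quad\text{(type I)},\qquad K_{ij}=\frac{\ell_{ij}}{(N_{ij}/\hbar;p^*)}\quad\text{(type II)}.\tag{11}$$
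Substitute $N_{ij}/\hbar=\bar N_{ji}$ in $F_{ij}$, and apply (1) with the rank and determinant from (2). This gives
$$\text{both of type I:}\qquad F_{ij}=(-\hbar^{1/2})^{n_i}\ell_{ij}^2\,\frac{(p\bar N_{ji};p)}{(N_{ij};p)}=(-1)^{n_j}\Theta_p[N_{ji}]\;K_{ij}K_{ji},\tag{12}$$
$$\text{both of type II:}\qquad F_{ij}=(-\hbar^{1/2})^{n_i}\ell_{ij}^2\,\frac{(p^*N_{ij};p^*)}{(\bar N_{ji};p^*)}=(-1)^{n_i}\Theta_{p^*}[N_{ij}]\;K_{ij}K_{ji},\tag{13}$$
$$\text{different types:}\qquad F_{ij}=(-\hbar^{1/2})^{-n_i}\ell_{ij}^{-2}\wedge[\hbar^{-1/2}N_{ij}]=F_{ji}.\tag{14}$$
Thus the only part of $F_{ij}$ that depends on the order is the shuffle factor of (3). It is read from left to right for type I and from right to left for type II.

**Step 3: a single letter.** We claim that
$$\Phi_\lambda=K_{ii}\,\mathbb E_i\,S_\lambda,\qquad \Psi^*_\lambda=S^*_\lambda\,K_{ii}\,\mathbb E_i.$$
Drop the index $i$. By (10), normal ordering (7) produces the factor $(-\hbar^{1/2})^n\ell^2\wedge[-\omega u\bar V]$. Its last term turns $\bar G$ into $\bar G+u\bar V=\bar H$. Also $\ell\,t_1^{-\binom n2}=(\det H)^{-1/2}$. So the scalar factors for the two types are
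$$\frac{(-\hbar^{1/2})^n\ell\,(\det H)^{-1/2}(p\bar H;p)}{(\hbar\bar H;p)\,\Theta_p[H]},\qquad \frac{\hbar^{n/2}\ell\,(\det H)^{-1/2}(p\bar H;p^*)}{(\bar H;p^*)\,\Theta_{p^*}[\hbar\bar H]}.$$
By (1) and $N_{ii}=H+\hbar\bar H$, each equals the corresponding $K_{ii}$.

**Step 4: the word.** Move each $S_{\lambda_i}$ to the far right and each $S^*_{\nu_j}$ to the far left. By (6), their Kähler arguments become $\hbar^{i-r}z$ and $\hbar^{j-s}/z^*$, as in (3).

Apply Wick's theorem to the remaining product of the $\mathbb E_i$. By Steps 1–3, the result is $\langle W\rangle$ times one summand of $S^*_{\boldsymbol\nu}$, one summand of $S_{\boldsymbol\lambda}$, and
$$\mathbb K=\prod_{i,j\in\rm I}K_{ij}\ \prod_{i,j\in\rm II}K_{ij}\ \prod_{i\in{\rm I},\,j\in\rm II}F_{ij}\ \ {:}\prod_i\mathbb E_i{:}\,.\tag{15}$$

The characters $N_{ij}$ and $u_j\bar V_i$ are bilinear in $(\bar u_i,\bar V_i)$ and $(u_j,V_j)$. So each product in (15) depends only on the sums $\sum u_i$ and $\sum V_i$ over the letters of each type. Hence $\mathbb K$ depends neither on the order of the letters nor on the distribution of the variables. Summing over distributions gives (9). ∎

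## 5. Proof of Theorem 2

We first note that
$$x_a\mapsto px_a\quad\text{multiplies}\quad S_{\boldsymbol\lambda}/\Theta_p[H]\quad\text{by}\quad\hbar^{r-1}/z.\tag{16}$$
To see this, observe that $\Theta_p[\hbar\bar B]/\Theta_p[B]$ gains $\hbar^k$, where $k$ is the degree of $\det B$ in $x_a$. In a summand of (3) divided by $\Theta_p[H]$, each pair $i<j$ contributes such a quotient, with $B=V_j/u_i+(t_1-1)\bar V_iV_j$. So a variable of block $j$ gains $\hbar^{j-1}$ from the pairs and $\hbar^{r-j}/z$ from (G2). The same argument applies to $S'$ and $S^*$.

**Parts (b) and (c).** Put $W^\circ=W/\langle W\rangle$. Theorem 1 gives three rules.

1. $W^\circ$ depends only on the order of the letters within each type.
2. If there are two type I letters, changing their order from $\Phi_1\Phi_2$ to $\Phi_2\Phi_1$ multiplies $W^\circ$ on the left by $\bar R(\hbar^2z)$, up to $\doteq$.
3. If there are two type II letters, changing their order from $\Psi^*_2\Psi^*_1$ to $\Psi^*_1\Psi^*_2$ multiplies $W^\circ$ on the right by $\bar R^*(\hbar^{-2}z^*)$, up to $\doteq$.

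Rule 1 is immediate. In rules 2 and 3 only one envelope in (9) changes. By (4) it changes by $\bar R(z)$ or $\bar R^*(z^*)$ at each fixed point, and by (16) the same holds on the whole lattice through that point. Moving the matrix across $\mathbb K$ produces the shift $\hbar^{\pm2}$, by (6).

These rules give all six relations up to scalars. For example,
$$\bar R(\hbar^2z)\,(L_1L_2)^\circ\doteq(\Psi^*_1\Psi^*_2\Phi_2\Phi_1)^\circ\doteq(L_2L_1)^\circ\,\bar R^*(\hbar^{-2}z^*).$$
The pair of letters inside $L$ contributes the finite nonzero constant $1/g$ to (8), which cancels the prefactor $g$.

The scalars are ratios of the products (8). In (b) they are $\mu,\mu^*,\chi$ by definition. In (c) they are
$$\frac{\langle\Phi_2L_1\rangle}{\langle L_1\Phi_2\rangle}=\mu(w)\chi(\hbar^{1/2}/w)=\rho_p(w),\qquad \frac{\langle L_1\Psi^*_2\rangle}{\langle\Psi^*_2L_1\rangle}=\mu^*(w)\chi(\hbar^{1/2}w)=\rho_{p^*}(w),$$
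and hence $\langle L_2L_1\rangle/\langle L_1L_2\rangle=\rho_p/\rho_{p^*}$. The two evaluations are the identities
$$(\hbar-p)(w-w^{-1})+(1-p)(\hbar w^{-1}-w)=(\hbar-1)(w-pw^{-1}),$$
$$(1-p)(w^{-1}-w)+(1-p^*)(\hbar w-w^{-1})=(\hbar-1)(w-p^*w^{-1}).$$

**Part (a).** Take spectral parameters $u_i$ and put $X=\prod x_a$. Up to a constant, the normal ordered operator in (15) has vacuum matrix element $X^{-c}$ for type I and $X^c$ for type II. By (9), (11) and (1), $I(x)$ is a constant times
$$X^{-c-r}\,\frac{(p\bar H;p)}{(\hbar\bar H;p)}\cdot\frac{S_{\boldsymbol\lambda}(x;\mathbf u,z)}{\Theta_p[H]}\qquad\text{or}\qquad X^{c}\,\frac{(p^*H;p^*)}{(H/\hbar;p^*)}\cdot\frac{S^*_{\boldsymbol\lambda}(x;\mathbf u,\hbar^r/z^*)}{\Theta_{p^*}[H]},$$
respectively.

In the first expression, replace $x$ by $p^dx$. By (16), the last factor gains $(\hbar^{r-1}/z)^{|d|}$. Since $(p^ka;p)=(a;p)/(a)_k$, the part $G$ of $H$ gives the product over $a\ne b$ in $\mathcal V$. Each monomial $m=x_a/u_i$ of $H$ gives
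$$\prod_{k=0}^{d_a-1}\frac{1-p^{-k}/m}{1-\hbar p^{-k-1}/m}=\Big(\frac p\hbar\Big)^{d_a}\frac{(m)_{d_a}}{(pm/\hbar)_{d_a}}.$$
Replacing $u_i$ by $u_i/\hbar$, we obtain $\mathcal V$ with
$$\zeta=p\cdot p^{-c-r}\cdot(p/\hbar)^r\cdot\hbar^{r-1}/z=p^{1-c}/(\hbar z).$$

In the second expression, the same shift rule with nome $p^*$ gives the stated Pochhammer symbols directly. The remaining factors give $\zeta=p^*\cdot(p^*)^c\cdot z^*/\hbar$.

**Part (d).** By (16), $\mathsf S_{12}(z)$ has polarization $H$ and Kähler parameter $z/\hbar$. For $r=2$, the quotient $\Theta_p[H]/\Theta_p[\hbar\bar H]$ has multiplier $\hbar^{-2}$. So $\mathsf S'_{21}(1/z)$ has polarization $\hbar\bar H$ and Kähler parameter $\hbar/z$. Its chamber is opposite to that of $\mathsf S_{12}$.

The signs of corresponding rows multiply to $(-1)^n$. Therefore (G3), applied also with $1$ and $2$ interchanged, gives
$$\mathsf S_{12}(z)\,\mathsf T^{-1}\,{}^t\mathsf S'_{21}(1/z)=(-1)^n=\mathsf S_{21}(z)\,\mathsf T^{-1}\,{}^t\mathsf S'_{12}(1/z).$$
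Hence
$${}^t\big(\mathsf S'_{21}(1/z)\,\mathsf S'_{12}(1/z)^{-1}\big)=\mathsf S_{21}(z)\mathsf S_{12}(z)^{-1}.$$
Now replace $p$ by $p^*$. ∎

## 6. Comparison with the printed statements

**Dynamical shifts.** [KS] assume that $R(z\hbar^{c^{(1)}+c^{(2)}})=R(z)$, where here $c^{(1)}=c^{(2)}=-1$. Under that assumption the shifts $\hbar^{\pm2}$ in Theorem 2 disappear, and we get their formulas. The unshifted formulas can also be obtained with no assumption, by multiplying both Kähler arguments in (7) by $\hbar^{-2}$.

**Chambers.** [KS] identify $\bar R^*$ with $\bar R|_{p\to p^*}$ through (G3), but write the same Hilbert-scheme chamber for both types. Fact (G3) reverses that chamber too, which is the reason for the hypothesis in (d). Parts (a)–(c) hold for either choice, with $\bar R^*$ the transition matrix (4).

**Vertex functions.** Part (a) holds identically in $x$, so it covers every base point used in [KS]. Their formulas differ from ours only by a monomial rescaling of $\zeta$.

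**Integrals.** As in [KS, §6], the exchange and $RLL$ relations concern joint Jackson integrals. We make no claim about convergence or about other cycles.

**The coproduct.** [KS] assume a universal operator $\mathcal L$ that acts by $L$ on the Fock modules and by the $R$-matrix on the level $(0,-1)$ modules. They set
$$\Delta\mathcal L_{\lambda\nu}(u)=\sum_\sigma\mathcal L_{\lambda\sigma}(\gamma^{(2)}u)\,\widetilde\otimes\,\mathcal L_{\sigma\nu}(u).$$
Here $\gamma^{(2)}=\hbar^{1/2}$ on the target of $\Phi$, and $\gamma^{(2)}=1$ on the source of $\Psi^*$. Under their assumptions, the equations $\Phi\mathcal L=\Delta(\mathcal L)\Phi$ and $\mathcal L\Psi^*=\Psi^*\Delta(\mathcal L)$, written in components, are the last two relations of (c). So their conditional statement that $\Phi$ and $\Psi^*$ are intertwiners follows as well.
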